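\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Hermitian forms and Einstein submanifolds]
{Hermitian forms, Gauss maps, and Einstein submanifolds of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complex submanifolds of projective space whose induced metric is
Einstein by comparing the Hermitian forms of the Gauss map and of a Veronese
map. First, extending theorems of Chern and Tsukada, we classify these
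submanifolds in codimension three. We also prove that in dimension $n$ and
any codimension up to $(n+2)/3$ only linear spaces and quadrics occur. Both
results are local. Second, we prove that compact Einstein surfaces, and
compact toric Einstein submanifolds of any dimension, are homogeneous.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

This paper applies Hermitian forms to an old question of K\"ahler geometry:
which complex submanifolds of $\bP^N$ are Einstein for the induced
Fubini--Study metric? The viewpoint is shared with Lebl's work \cite{Lebl} on CR maps
of spheres and hyperquadrics. There a map is replaced by a Hermitian form
composed with the Veronese map. The form determines the map up to
automorphisms of the target, and one classifies forms by linear algebra and
polarization.

For us the Einstein equation will say that the Hermitian form of the Gauss map
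is a power of the Hermitian form of the embedding. We use this identity in two
ways. Comparing the ranks of its two sides leads to a classification in small
codimension. Comparing their zeros after polarization leads to a classification
of compact surfaces and of toric manifolds.

A \emph{submanifold} $M\subset\bP^N$ is a connected complex submanifold of
dimension $n\geq1$, not necessarily closed. A compact submanifold is allowed to
be immersed. We write $c=N-n$, and call $M$ \emph{full} if it lies in no
hyperplane. Two submanifolds are \emph{equivalent} if they differ by a unitary
transformation. Put $\omega=i\partial\bar\partial\log\norm{x}^2$. We call $M$
\emph{Einstein} if its Ricci form is
\begin{equation}
\operatorname{Ric}=\lambda\omega
\end{equation}
for a constant $\lambda$. Thus $\lambda=n+1$ for a linear space.

The known examples are flag manifolds $X$ embedded by the complete linear system
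of an ample line bundle $L$ with $-K_X\equiv\lambda L$, where $H^0(X,L)$ carries
a Hermitian form invariant under a maximal compact group of automorphisms. We
call these embeddings \emph{standard}. It is conjectured that every Einstein
submanifold is an open subset of a standard one; see \cite[Chapter 4]{LZ}.

Calabi \cite{Calabi} proved this for curves, and Hano \cite{Hano} for complete
intersections. Hulin \cite{Hulin1,Hulin2} showed that every Einstein submanifold
extends to a complete immersed one, and that $\lambda>0$ in the compact case.
In low codimension there is the following result.

\begin{thm}[Chern \cite{Chern}, Tsukada \cite{Tsukada}] \label{thm:CT}
An Einstein submanifold of dimension $n\geq2$ and codimension at most $2$ is
equivalent to an open subset of a linear space or of the quadric
$x_0^2+\dots+x_{n+1}^2=0$ in a linear subspace $\bP^{n+1}$.
\end{thm}

Salis \cite{Salis} treated codimension three for rotation invariant metrics. To
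our knowledge, no codimension greater than two has been settled without a
symmetry assumption or an assumption on the defining equations. We settle
codimension three.

\begin{thm} \label{thm:codim3}
Let $M\subset\bP^{n+3}$ be a full Einstein submanifold of dimension $n$. Then $M$
is equivalent to an open subset of exactly one of the following standard
embeddings:
\begin{enumerate}[(i)]
\item the rational normal quartic in $\bP^4$,
\item the Veronese surface in $\bP^5$,
\item the Grassmannian $G(2,5)$ in $\bP^9$.
\end{enumerate}
\end{thm}

We also settle every codimension once the dimension is about three times as
large.

\begin{thm} \label{thm:small}
A full Einstein submanifold of dimension $n$ and codimension $c\geq2$ satisfies
\begin{equation} \label{eq:bound}
n\leq 3c-3 .
\end{equation}
Hence the conclusion of Theorem~\ref{thm:CT} holds in every codimension
$c\leq(n+2)/3$.
\end{thm}

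\begin{remark}
Equality holds in \eqref{eq:bound} for $G(2,5)$. Along the way we prove that
$\lambda>0$ whenever $c\leq n+1$, so that in this range every Einstein germ
extends to a compact manifold. See Proposition~\ref{prop:fano}.
\end{remark}

Our other two theorems place no restriction on the codimension. Einstein
surfaces were classified by Manno and Salis \cite{MS1} under a symmetry
assumption. For compact surfaces none is needed.

\begin{thm} \label{thm:surfaces}
A full compact Einstein surface is equivalent to the standard embedding of
$\bP^2$ by $\sO(m)$ or of $\bP^1\times\bP^1$ by $\sO(m,m)$, for some $m\geq1$.
\end{thm}

The toric case of the conjecture was proved for $n\leq4$ by Arezzo, Loi, and
Zuddas \cite{ALZ}, and for $n\leq6$ by Manno and Salis \cite{MS2}. Di Scala and
Sombra \cite{DS} excluded several families in higher dimension. These are the
strongest results known to us. We prove the toric case in all dimensions.

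\begin{thm} \label{thm:toric}
A full compact Einstein submanifold that is biholomorphic to a toric manifold is
equivalent to the standard embedding of $\bP^{n_1}\times\dots\times\bP^{n_r}$ by
$\sO(m_1,\dots,m_r)$, where $(n_j+1)/m_j=\lambda$ for all $j$.
\end{thm}

We do not prove the general conjecture. Several ideas
are borrowed. The comparison of the Gauss map with a Veronese map
through Calabi's rigidity theorem goes back at least to Hano \cite{Hano}. The
volume argument in Lemma~\ref{lemma:positive} is Hulin's \cite{Hulin2}. Passing
from the Einstein equation to a weaker condition inherited by the faces of the
moment polytope is an idea of Di Scala and Sombra \cite{DS}.

\section{Hermitian forms} \label{section:forms}

Let $V=\C^{N+1}$ with its standard Hermitian product $\langle\cdot,\cdot\rangle$.
We begin with Calabi's rigidity principle \cite{Calabi}, of which
\cite[Lemma 2.1]{Lebl} is a version for indefinite forms.

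\begin{lemma} \label{lemma:calabi}
Let $F$ and $G$ be holomorphic maps from a connected complex manifold to finite
dimensional Hermitian spaces, with $\norm{F}^2=\norm{G}^2$. Then $G=UF$ for a
linear isometry $U$ defined on the span of the values of $F$. In particular, the
components of $F$ and of $G$ span the same space of functions.
\end{lemma}

\begin{proof}
Polarization gives $\langle F(z),F(w)\rangle=\langle G(z),G(w)\rangle$. Hence
$F(z)\mapsto G(z)$ extends to a linear isometry.
\end{proof}

Let $z$ be local coordinates on $M\subset\bP^N$ and let $f(z)\in V$ be a
holomorphic lift. Put
\begin{equation}
P(z,\bar w)=\langle f(z),f(w)\rangle,\qquad
\gamma=f\wedge\partial_1f\wedge\dots\wedge\partial_nf\in\Lambda^{n+1}V .
\end{equation}
Then $\gamma$ represents the Gauss map, which sends $x$ to the affine tangent
space $\hat T_x\subset V$. The product $\langle\gamma(z),\gamma(w)\rangle$ is a
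Gram determinant, and eliminating its first row and column gives
\begin{equation} \label{eq:gram}
\langle\gamma(z),\gamma(w)\rangle
=P^{n+1}\det\bigl(\partial_{z_j}\partial_{\bar w_k}\log P\bigr).
\end{equation}
The Ricci form is $-i\partial\bar\partial$ of the logarithm of the last
determinant, taken at $w=z$. So $M$ is Einstein if and only if locally there is a
nowhere zero holomorphic function $h$ such that $G=\gamma/h$ satisfies
\begin{equation} \label{eq:main}
\langle G(z),G(w)\rangle=P(z,\bar w)^e,\qquad e:=n+1-\lambda .
\end{equation}
The form $e\omega$ is the pullback of the Fubini--Study form by the Gauss map.
Hence $e>0$ unless $M$ is linear.

For the rest of this section $M$ is full and Einstein, and $Y\subset\bP^N$ is
its Zariski closure. Thus $Y$ is irreducible and $\dim Y\geq n$. We first compare
ranks in \eqref{eq:main}.

\begin{lemma} \label{lemma:rank}
If $c\geq2$ and $e$ is an integer, then $e\leq c-1$.
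\end{lemma}

\begin{proof}
We have $P^e=\norm{\mathcal{Z}_e(f)}^2$ on the diagonal, where
$\mathcal{Z}_e(x)=x^{\otimes e}$ is the Veronese map. The components of
$\mathcal{Z}_e(f)$ span a space of dimension $H_Y(e)$, where $H_Y$ is the Hilbert
function. By Lemma~\ref{lemma:calabi},
\begin{equation} \label{eq:upper}
H_Y(e)\leq\dim\Lambda^{n+1}V=\binom{n+c+1}{c}.
\end{equation}

Let $Y_k$ be the section of $Y$ by $k$ general hyperplanes. It is irreducible
for $k<n$, and it spans its $\bP^{N-k}$ for $k\leq n$. So $H_{Y_n}(j)\geq c+1$
for all $j\geq1$. Summing the usual inequalities
$H_{Y_k}(j)-H_{Y_k}(j-1)\geq H_{Y_{k+1}}(j)$, we obtain
\begin{equation} \label{eq:lower}
H_Y(e)\geq\binom{n+e}{n}+c\binom{n+e-1}{n}.
\end{equation}
The right side increases with $e$. At $e=c$, the right sides of \eqref{eq:lower}
and \eqref{eq:upper} are respectively
\[
\binom{n+c}{n}\Bigl(1+\frac{c^2}{n+c}\Bigr)
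\qquad\text{and}\qquad
\binom{n+c}{n}\Bigl(1+\frac{c}{n+1}\Bigr).
\]
The first is strictly larger, because $n(c-1)>0$. Hence $e<c$.
\end{proof}

The exponent $e$ need not be an integer; it equals $3/2$ for the Veronese
surface. But this forces a large codimension. We write $\bar Y$ for the conjugate
variety, so that $\langle x,y\rangle$ is holomorphic on $Y\times\bar Y$.

\begin{lemma} \label{lemma:fraction}
Suppose that $e$ is not an integer, and let $d=\dim Y$. Then $2d\leq N$. If
$2d=N$, then $Y$ contains a linear space of dimension $d-1$.
\end{lemma}

\begin{proof}
Take a point $o\in M$ that is a smooth point of $Y$. Choose unitary coordinates
with $f=(1,u)$ and $u(o)=0$, so that $P=1+\langle u(z),u(w)\rangle$. The Taylor
coefficients of $P^e$ with respect to $\bar w$ at $o$ are polynomials in $u(z)$.
By \eqref{eq:main} they span the same space as the components of $G$. Hence
$G=\Gamma(u)$ for a polynomial map $\Gamma$, and
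\begin{equation} \label{eq:Q}
Q:=\langle\Gamma(u),\Gamma(u')\rangle=\bigl(1+\langle u,u'\rangle\bigr)^e
\end{equation}
for $u,u'\in M$ near $o$.

Expand \eqref{eq:Q} at $o$ in the second variable. Each coefficient gives a
polynomial identity in $u$, which holds on $M$ and therefore on $Y$. So
\eqref{eq:Q} holds for $u\in Y$ and $u'\in M$ near $o$. Repeating the argument
with the variables exchanged, we see that it holds on $Y\times\bar Y$ near
$(o,o)$. Thus $dQ/Q=e\,dP/P$ as rational forms on $Y\times\bar Y$.

Let $D$ be a component of the divisor $\langle x,y\rangle=0$ in $Y\times\bar Y$.
Since $\langle x,x\rangle>0$, it contains no set $\{x\}\times\bar Y$ or
$Y\times\{y\}$, and so it dominates both factors. Taking residues gives
$\operatorname{ord}_DQ=e\operatorname{ord}_DP$. As $e$ is not an integer,
$\operatorname{ord}_DP\geq2$. Therefore $P$ and its first derivatives in $\bar y$
vanish on $D$. This says that for general $y$ the fiber of $D$ over $y$, which
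has dimension $d-1$, lies in the linear space $\bP\bigl((\hat T_yY)^\perp\bigr)$
of dimension $N-d-1$. Both claims follow.
\end{proof}

\begin{lemma} \label{lemma:positive}
If $\dim Y=n$, in particular if $M$ is compact, then $\lambda>0$. If $\lambda>0$,
then $M$ is an open subset of the image of an Einstein immersion
$\iota\colon X\to\bP^N$ of a Fano manifold, and $-K_X\equiv\lambda L$ for
$L=\iota^*\sO(1)$.
\end{lemma}

\begin{proof}
Choose unitary coordinates with $f=(1,z,\varphi(z))$, where $\varphi$ vanishes to
second order at $0$. Then $P(z,0)=1=\langle\gamma(z),\gamma(0)\rangle$. Setting
$w=0$ in \eqref{eq:main} gives $\abs{h}=1$. Hence
\[
\omega^n=\norm{f}^{-2\lambda}\Bigl(i\sum dz_j\wedge d\bar z_j\Bigr)^n .
\]
If $\dim Y=n$, this real-analytic identity holds at all smooth points of $Y$ in
the affine chart, and the projection $z\colon Y\dashrightarrow\C^n$ is dominant.
Since $\norm{f}\geq1$ and $Y$ has finite volume, $\lambda>0$.

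By Hulin's extension theorem \cite{Hulin1}, every germ of an Einstein submanifold
extends to a complete K\"ahler--Einstein manifold $X$ that is holomorphically and
isometrically immersed in $\bP^N$. If $\lambda>0$, then $X$ is compact by Myers'
theorem, and it is Fano.
\end{proof}

We can now collect what the Hermitian forms say in small codimension.

\begin{prop} \label{prop:fano}
Let $M$ be a full Einstein submanifold with $c\geq2$.
\begin{enumerate}[(i)]
\item If $c\leq n+1$, then $\lambda>0$.
\item If $c\leq n$, then $e$ is an integer and $1\leq e\leq c-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $e$ is an integer, then $\lambda\geq n+2-c>0$ by Lemma~\ref{lemma:rank}.
Otherwise $2\dim Y\leq N\leq2n+1$ by Lemma~\ref{lemma:fraction}. So $\dim Y=n$,
and Lemma~\ref{lemma:positive} applies.

(ii) By (i) we have $Y=\iota(X)$ as in Lemma~\ref{lemma:positive}. Suppose that
$e$ is not an integer. Then $2n=N$, and Lemma~\ref{lemma:fraction} gives a line
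$\ell\subset Y$, because $n\geq2$. Let $C\subset X$ be an irreducible curve
mapping onto $\ell$. Since $\iota$ is locally an embedding, $C\to\ell$ is a
covering, and hence an isomorphism. Then $\lambda=-K_X\cdot C$ is an integer, a
contradiction. The bound on $e$ is Lemma~\ref{lemma:rank}.
\end{proof}

Finally we recall why it is enough to identify $X$ as a complex manifold.
Matsushima's theorem \cite{Matsushima} states that the identity component of the
automorphism group of a K\"ahler--Einstein Fano manifold is the complexification
of the identity component $K$ of the isometry group. In particular it is
reductive.

\begin{lemma} \label{lemma:standard}
Let $\iota\colon X\to\bP^N$ be a full Einstein immersion of a Fano manifold. Then
$K$ acts on $\bP^N$ by unitary transformations, and $\iota$ is equivariant. If
$X$ is biholomorphic to a flag manifold, then $\iota$ is standard.
\end{lemma}

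\begin{proof}
For $k\in K$, the maps $\iota$ and $\iota\circ k$ induce the same metric. So they
have local lifts of equal norm, and Lemma~\ref{lemma:calabi} gives the first
claim. If $X$ is a flag manifold, then $H^0(X,L)$ is an irreducible projective
representation of $K$ by the Borel--Weil theorem. The invariant subspace $V^*$ is
therefore all of it.
\end{proof}

\section{Submanifolds of small codimension} \label{section:small}

The inequality $e<c$ forces a hyperplane to be tangent along every line of $X$.
We will see that this is impossible when $n$ is large. We use four standard
results.
\begin{enumerate}[(a)]
\item (Fulton--Hansen) An immersion of a connected projective $n$-fold into
$\bP^N$ with $2n>N$ is an embedding \cite[\S3.4]{Laz}.
\item (Zak) A hyperplane is tangent to a full smooth projective variety of
codimension $c$ along a set of dimension at most $c-1$ \cite[\S3.4]{Laz}.
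\item (Mori) A Fano $n$-fold contains a rational curve $C$ with
$-K\cdot C\leq n+1$ \cite{Kollar}.
\item A smooth rational curve $C$ in a projective $n$-fold moves in a family of
dimension at least $-K\cdot C+n-3$ \cite{Kollar}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that $c\geq2$ and $n\geq3c-2$. Then $n\geq2c$. By
Proposition~\ref{prop:fano}, Lemma~\ref{lemma:positive}, and (a), we may replace
$M$ by a smooth projective variety $X\subset\bP^N$ with
\[
-K_X\equiv(n+1-e)L,\qquad 1\leq e\leq c-1 .
\]
We have $2(n+1-e)>n+1$, so the curve given by (c) is a line. By (d), $X$
contains an irreducible family $\mathcal{F}$ of lines with
$\dim\mathcal{F}\geq2n-2-e$.

Let $E\subset V^*\otimes\sO_X$ be the annihilator of $\hat T$. It has rank $c$,
and $c_1(E)=c_1(\hat T)=-eL$. For any line $\ell\subset X$, Riemann--Roch gives
\[
h^0(\ell,E|_\ell)\geq c-e\geq1 .
\]
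A section of $E|_\ell$ is a constant vector of $V^*$. If it is nonzero, it
defines a hyperplane tangent to $X$ at every point of $\ell$. Consider the pairs
$(\ell,H)$ with $\ell\in\mathcal{F}$ and $H$ a hyperplane tangent along $\ell$.
They form a variety with an irreducible component $I$ such that
\begin{equation} \label{eq:Ilow}
\dim I\geq(2n-2-e)+(c-e-1).
\end{equation}

Let $B$ be the image of $I$ in the dual projective space, and put
\[
J=\{(x,H): x\in\ell \text{ for some } (\ell,H)\in I\}.
\]
Let $s$ be the dimension of the general fiber $J_H$ of $J\to B$. By (b),
$s\leq c-1$. The variety $J$ lies in the conormal variety of $X$, which has
dimension $N-1$. Hence $\dim B\leq n+c-1-s$.

Two points determine a line, so the lines contained in $J_H$ form a family of
dimension at most $2s-2$. Therefore
\begin{equation} \label{eq:Ihigh}
\dim I\leq(n+c-1-s)+(2s-2).
\end{equation}
Together, \eqref{eq:Ilow} and \eqref{eq:Ihigh} give $n\leq2e+s\leq3c-3$, a
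contradiction. This proves \eqref{eq:bound}.

If $c\leq(n+2)/3$, then by \eqref{eq:bound} the codimension of $M$ in its linear
span is at most one. Chern's theorem gives the last statement.
\end{proof}

\begin{remark}
The inequality $n\leq2e+s$ is an equality for $G(2,5)$, where $(n,e,s)=(6,2,2)$,
and for the spinor variety in $\bP^{15}$, where $(n,e,s)=(10,3,4)$.
\end{remark}

\section{Surfaces} \label{section:surfaces}

We now compare zeros in \eqref{eq:main}. Let $\iota\colon X\to\bP^N$ be any
immersion of a projective manifold. For $y\in X$, let $D_y$ be the divisor of the
section $P(\cdot,y)=\langle\cdot,y\rangle$ of $L$. From now on $w_1,\dots,w_n$
denote holomorphic local coordinates on $\bar X$ near $y$. Define rational
functions and a rational $n$-form on $X$ by
\begin{equation}
\zeta_j=\partial_{w_j}\log P(\cdot,y),\qquad
\Theta_y=d\zeta_1\wedge\dots\wedge d\zeta_n .
\end{equation}
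They are holomorphic off $D_y$. By \eqref{eq:gram},
\begin{equation} \label{eq:theta}
\Theta_y=\det\bigl(\partial_{z_j}\partial_{w_k}\log P\bigr)\,dz
=\frac{\langle\gamma(\cdot),\gamma(y)\rangle}{P(\cdot,y)^{n+1}}\,dz .
\end{equation}
We call $\iota$ \emph{regular} if, for every $y$, the form $\Theta_y$ has no zeros
on $X\setminus D_y$.

\begin{lemma} \label{lemma:divisor}
If $\iota$ is Einstein, then $\operatorname{div}\Theta_y=-\lambda D_y$ for every
$y$. In particular $\iota$ is regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:positive}, $X$ is Fano and $e$ is rational, say $e=\mu/\nu$.
By \eqref{eq:main}, the Hermitian line bundles $(\det\hat T)^{\nu}$ and
$L^{-\mu}$ have the same curvature. They are isometric, since $X$ is simply
connected. Polarizing the equality of their metrics, we obtain
$\langle\gamma(x),\gamma(y)\rangle^\nu=\langle x,y\rangle^\mu$ on all of
$X\times\bar X$, in corresponding frames. Now apply \eqref{eq:theta}.
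\end{proof}

Let $S$ be a smooth rational surface with a regular immersion, not necessarily
full. For $y$ in a small ball $W\subset\bar S$ around a general point, we can
write
\begin{equation}
D_y=\sum_am_aF_a(y),\qquad P(\cdot,y)=\prod_as_a(\cdot,y)^{m_a}.
\end{equation}
Here the $F_a(y)$ are distinct irreducible curves, and $s_a(\cdot,y)$ is a section
of a fixed line bundle that defines $F_a(y)$ and is holomorphic in $y\in W$.

We will use the following observation repeatedly.
\begin{equation} \label{eq:nobase}
\text{No point of $S$ lies on $F_a(y)$ for all $y\in W$.}
\end{equation}
Indeed, for such a point $x$ we would have $\langle x,y\rangle=0$ for all
$y\in S$, and in particular for $y=x$. It follows that the class $F_a$ is nef.

Let $k_a$ be the order of the pole of $\Theta_y$ along $F_a(y)$, counted as
negative in the case of a zero. By regularity,
\begin{equation} \label{eq:canonical}
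-K_S\sim\sum_ak_aF_a .
\end{equation}
Let $r_a\in\{1,2\}$ be the rank of the map $y\mapsto[s_a(\cdot,y)]$ from $W$ to
the linear system $\abs{F_a}$. If $r_a=1$, let $\sG_a$ be the foliation of $W$ by
the level curves of this map. After shrinking $W$, the numbers $k_a$ and $r_a$
are constant, and any two of the foliations are equal or everywhere transverse.

\begin{lemma} \label{lemma:poles}
\leavevmode
\begin{enumerate}[(i)]
\item If $r_a=2$, then $k_a=3$.
\item If $r_a=r_b=1$, $F_a\cdot F_b>0$, and $\sG_a\neq\sG_b$, then $k_a=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a general point of $F_a(y)$, the function $\zeta_j$ differs from
$m_a(\partial_{w_j}s_a)/s_a$ by a holomorphic function.

(i) The sections $s_a$, $\partial_{w_1}s_a$, $\partial_{w_2}s_a$ are linearly
independent. A section of the same bundle that vanishes on $F_a(y)$ is a multiple
of $s_a$. Hence the last two sections remain independent on $F_a(y)$. So
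$\tau=1/\zeta_1$ and $\sigma=\zeta_2/\zeta_1$ are local coordinates at a general
point of $F_a(y)$, and this curve is $\tau=0$. We get
$\Theta_y=-\tau^{-3}\,d\tau\wedge d\sigma$.

(ii) Choose coordinates on $W$, and rescale the sections, so that $s_a$ depends
only on $w_1$ and $s_b$ only on $w_2$. Rescaling changes the $\zeta_j$ by
constants and does not affect $\Theta_y$. Put $R=P/s_a^{m_a}$. Then
$\tau=1/\zeta_1$ defines $F_a(y)$ at a general point, and
$\zeta_2=\partial_{w_2}\log R$ is holomorphic there. Since
$\Theta_y=-\tau^{-2}\,d\tau\wedge d\zeta_2$, we have $k_a=2$ unless $\zeta_2$ is
constant on $F_a(y)$ for every $y\in W$.

Suppose that it is constant. Fix $w_1$, and with it the curve $F=F_a(w_1)$. Then
$R|_F$ depends on $w_2$ only through a scalar factor, so its finite set of zeros
is independent of $w_2$. For every $w_2$ this set contains $F\cap F_b(w_2)$, which
is not empty. Hence some point lies on $F_b(w_2)$ for uncountably many $w_2$, and
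therefore for all $w_2$. This contradicts \eqref{eq:nobase}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
By Lemma~\ref{lemma:positive}, the surface $S$ is del Pezzo. If it is $\bP^2$ or
$\bP^1\times\bP^1$, we are done by Lemma~\ref{lemma:standard}. The blowup of
$\bP^2$ at one point is excluded by Matsushima's theorem. In all other cases the
Picard group is generated by $(-1)$-curves, and we seek a contradiction.

By Lemma~\ref{lemma:divisor}, every $k_a=\lambda m_a$ is a positive integer. Each
$F_a$ is nef and nonzero, so $F_a\cdot C\geq1$ for some $(-1)$-curve $C$. By
\eqref{eq:canonical},
\[
1=-K_S\cdot C=\sum_bk_b\,F_b\cdot C\geq k_a .
\]
Thus $k_a=1$ for all $a$.

Lemma~\ref{lemma:poles} now shows that all $r_a=1$, and that $\sG_a=\sG_b$
whenever $F_a(y)$ meets $F_b(y)$. The ample divisor $D_y$ is connected, so all
the foliations coincide. Therefore $D_y$ is constant as $y$ moves along a leaf.
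But $\iota$ is full, so $D_y$ determines the hyperplane $\iota(y)^\perp$. Then
$\iota$ is constant on a curve, which is impossible for an immersion.
\end{proof}

\section{Monomial embeddings} \label{section:monomial}

Let $X$ be a toric manifold with a full Einstein immersion $\iota$. It is Fano by
Lemma~\ref{lemma:positive}. By Matsushima's theorem we may conjugate the torus
action so that the compact torus acts by isometries. By
Lemma~\ref{lemma:standard}, there is then an orthonormal basis of $V$ in which
every component of $\iota$ is a monomial. The Hermitian form is diagonal. On the
open orbit,
\begin{equation} \label{eq:diagonal}
P(x,y)=p(x_1\bar y_1,\dots,x_n\bar y_n)
\end{equation}
for a Laurent polynomial $p$ with positive coefficients.

An \emph{invariant surface} in $X$ is the closure of a two dimensional orbit. It
is a smooth toric surface, and the restriction of $\iota$ to it is again
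monomial. The Einstein condition need not pass to it, but regularity does.

\begin{lemma} \label{lemma:faces}
The restriction of $\iota$ to an invariant surface $S$ is regular.
\end{lemma}

\begin{proof}
The surface $S$ is a component of the fixed set of a compact subtorus $T'$. Let
$x,y\in S$ with $P(x,y)\neq0$. By Lemma~\ref{lemma:divisor}, the matrix
$(\partial_{z_j}\partial_{w_k}\log P)$ is a nondegenerate pairing between $T_xX$
and $T_y\bar X$. This pairing is $T'$-invariant. So it remains nondegenerate on
the subspaces of fixed vectors, which are $T_xS$ and $T_y\bar S$.
\end{proof}

\begin{lemma} \label{lemma:toricsurface}
Let $S$ be a smooth projective toric surface with a regular monomial immersion.
Then $C^2\geq0$ for every invariant curve $C\subset S$.
\end{lemma}

\begin{proof}
We use the notation of \S\,\ref{section:surfaces}, with $W$ in the open orbit. By
\eqref{eq:diagonal}, the curves $F_a(y)$ are translates of one curve under the
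torus. By \eqref{eq:nobase}, this curve meets the open orbit. We claim that
$k_a\geq2$ for every $a$. If $r_a=2$, this follows from Lemma~\ref{lemma:poles}(i).

Suppose that $r_a=1$. Then $F_a(y)$ is invariant under a one dimensional subtorus
$T_a$, whose cosets define $\sG_a$. So $F_a(y)$ is the closure of a level set of
a primitive character $\chi$. By \eqref{eq:nobase}, the pencil defined by $\chi$
has no base points. Hence $\chi\colon S\to\bP^1$ is a morphism, and $F_a(y)$ is a
smooth rational fiber. Thus
\[
F_a^2=0,\qquad -K_S\cdot F_a=2 .
\]

Assume that $k_a\neq2$, and consider a component $F_b$ with $r_b=1$. If
$\sG_b=\sG_a$, then $F_b$ is a fiber of the same morphism, so $F_a\cdot F_b=0$.
If $\sG_b\neq\sG_a$, then $F_a\cdot F_b=0$ by Lemma~\ref{lemma:poles}(ii). So only
the components with $r_b=2$ contribute to $-K_S\cdot F_a$, and
\eqref{eq:canonical} gives
\[
2=-K_S\cdot F_a=3\sum_{r_b=2}F_b\cdot F_a .
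\]
This is impossible, and the claim is proved.

The classes $F_a$ are nef and $\sum m_aF_a$ is ample. So for an invariant curve
$C$, adjunction gives
\[
C^2+2=-K_S\cdot C=\sum_ak_a\,F_a\cdot C\geq2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Let $E$ be an invariant prime divisor and $C$ an invariant curve in $X$. If
$C\not\subset E$, or if $n=1$, then $E\cdot C\geq0$. Otherwise there is an
invariant surface $S$ that meets $E$ transversally along $C$. Its cone in the fan
is obtained from the cone of $C$ by removing the ray of $E$. By
Lemmas~\ref{lemma:faces} and \ref{lemma:toricsurface},
\[
E\cdot C=(C^2)_S\geq0 .
\]

Thus every $E$ is nef, and a nef divisor on a projective toric manifold is
globally generated. The toric Euler sequence gives a surjection
$\bigoplus_E\sO(E)\to TX$; see \cite{CLS} for both facts. So $TX$ is globally
generated, and the Fano manifold $X$ is a flag manifold.

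The automorphism group of $X$ has rank at least $n$. A flag manifold of a simple
group has dimension at least the rank of the group, with equality only for
projective space. Hence $X$ is a product of projective spaces.
Lemma~\ref{lemma:standard} and the relation $-K_X\equiv\lambda L$ finish the
proof.
\end{proof}

\section{Proof of Theorem \ref{thm:codim3}} \label{section:codim3}

In codimension three, Proposition~\ref{prop:fano} will leave only del Pezzo
manifolds. These are the pairs $(X,L)$ with $L$ ample and $-K_X=(n-1)L$. If
$d=L^n$, then $h^0(X,L)=n+d-1$. We need the following part of their
classification.

\begin{thm}[Fujita, Iskovskikh; see \cite{Fujita}] \label{thm:delpezzo}
A del Pezzo manifold with $n\geq3$ and $d\geq5$ is one of the following:
\begin{enumerate}[(i)]
\item $d=5$: the Grassmannian $G(2,5)$, or a smooth linear section of it of
dimension $3$, $4$, or $5$,
\item $d=6$: $\bP^2\times\bP^2$, $\bP^1\times\bP^1\times\bP^1$, or the manifold of
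complete flags in $\C^3$,
\item $d=7$: the blowup of $\bP^3$ at a point,
\item $d=8$: $\bP^3$.
\end{enumerate}
\end{thm}

The threefold $X_5$ of degree five requires a computation. By Mukai and Umemura
\cite{MU}, it is the closure of the $SL_2$-orbit of $uv(u^4-v^4)$ in the space
$\bP^6$ of binary sextics, and its automorphism group is $PGL_2$.

\begin{lemma} \label{lemma:quintic}
No Hermitian form on the space of binary sextics makes $X_5\subset\bP^6$
Einstein.
\end{lemma}

\begin{proof}
Suppose that one does. Then $\lambda=2$ and $e=2$. By Matsushima's theorem and
Lemma~\ref{lemma:standard}, we may assume that the form is $SU(2)$-invariant.
After scaling, the monomials $\epsilon_j=u^{6-j}v^j$ are orthogonal and
$\norm{\epsilon_j}^2=\binom{6}{j}^{-1}$.

Applying diagonal matrices to $uv(u^4-v^4)$, we see that
$\epsilon_1-t\epsilon_5\in X_5$ for all $t$. The affine tangent space to the
orbit of $\epsilon_1$ is spanned by $\epsilon_0,\epsilon_1,\epsilon_2$. Hence
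the affine tangent space to $X_5$ at $\epsilon_1$ has the basis
$\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_5$.

Now substitute $v+tu$ for $v$. At the point $f(t)=\epsilon_1+t\epsilon_0$, the
Gauss map is represented by
\[
\gamma(t)=\epsilon_0\wedge\epsilon_1\wedge\epsilon_2\wedge
(\epsilon_5+5t\epsilon_4+10t^2\epsilon_3).
\]
Up to constant factors,
\[
\norm{f(t)}^2=1+6\abs{t}^2,\qquad
\norm{\gamma(t)}^2=1+10\abs{t}^2+30\abs{t}^4 .
\]
So \eqref{eq:main} requires
$1+10\abs{t}^2+30\abs{t}^4=\abs{h(t)}^2(1+6\abs{t}^2)^2$ for a holomorphic
function $h$. Polarizing and setting $\bar t=0$ gives $\abs{h}=1$, and then the
identity is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim3}]
The three submanifolds in the list are Einstein, being irreducible Hermitian
symmetric spaces with invariant metrics. They have different dimensions.
Conversely, let $M$ be a full Einstein submanifold with $c=3$.

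If $n=1$, then $M$ has constant curvature. By Calabi's theorem \cite{Calabi}, it
is an open subset of a standard rational normal curve, which gives (i).

If $n\geq2$, then Proposition~\ref{prop:fano}(i) and Lemma~\ref{lemma:positive}
let us replace $M$ by a full immersion of a Fano manifold $X$. For $n=2$ we apply
Theorem~\ref{thm:surfaces}. The only embedding listed there with $N=5$ is the
Veronese surface, which gives (ii).

Suppose that $n\geq3$. Proposition~\ref{prop:fano}(ii) gives $e=1$ or $e=2$, and
fullness gives $h^0(X,L)\geq n+4$. If $e=1$, then $-K_X=nL$. By the theorem of
Kobayashi and Ochiai \cite{KO}, $(X,L)$ is then a quadric. This is impossible,
because a quadric has $h^0(X,L)=n+2$. So $e=2$, and $(X,L)$ is a del Pezzo
manifold with $d\geq5$. We go through Theorem~\ref{thm:delpezzo}.

The blowup of $\bP^3$ at a point has a nonreductive automorphism group. So do
the linear sections of $G(2,5)$ of dimensions $4$ and $5$, by Piontkowski and
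Van de Ven \cite{PV}. These three manifolds are excluded by Matsushima's theorem.
For $X_5$ we have $h^0(X,L)=7$, so the immersion is given by the complete linear
system. It is excluded by Lemma~\ref{lemma:quintic}.

All remaining manifolds are flag manifolds. By Lemma~\ref{lemma:standard} the
immersion is standard, so its codimension is $h^0(X,L)-1-n=d-2$. Hence $d=5$ and
$X=G(2,5)$, which gives (iii).
\end{proof}

\end{document}
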